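# Bubble towers for the critical Hardy equation in arbitrary domains: resonant coefficients and unbounded multiplicity

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $N\ge3$, $m=N-2$ and $p=\frac{N+2}{N-2}$. Let $\Omega\subset\mathbb R^N$ be a smooth bounded domain containing $0$. For $\gamma<m^2/4$ put $\Gamma=\sqrt{m^2/4-\gamma}$. For small $\varepsilon>0$ we study
$$-\Delta u-\gamma|x|^{-2}u-\varepsilon u=|u|^{p-1}u,\qquad u\in H^1_0(\Omega).\tag{1}$$

A *bubble* is a positive solution $Q\in D^{1,2}(\mathbb R^N)$ of $-\Delta Q-\gamma|x|^{-2}Q=Q^p$. There is an explicit radial bubble. By Dancer, Gladiali and Grossi [DGG], its linearization has kernel beyond the dilation exactly at the *resonant* values
$$\gamma_j=\frac{m^2}{4}\Big(1-\frac{j(j+m)}{N-1}\Big),\qquad j\ge1.$$
Note that $\gamma_1=0$.

### Known results

Esposito, Ghoussoub, Pistoia and Vaira [EGPV] assume either that $\gamma$ is not resonant, or that $\Omega$ has a symmetry group that eliminates the extra kernel. They prove that, for small $\varepsilon$, problem (1) has

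- a positive solution blowing up at $0$, if $\Gamma\ge1$;
- a tower of $k$ bubbles of alternating sign at $0$, for any given $k\ge2$, if $\Gamma>2$.

Both thresholds are optimal for radial solutions in a ball.

For $\gamma\ge0$, variational methods give further solutions; see for example [CY]. For $\gamma<0$ and small $\varepsilon$ there is no ground state [GR]. To my knowledge [EGPV] is still the best result for general domains in this range.

In $\mathbb R^N$ with $N\ge5$ and $\gamma<0$, Musso and Wei [MW1] constructed nonradial bubbles with many peaks on a circle. For related equations, such solutions are known to be nondegenerate within a symmetry class [GMPY, HWW]. That does not suffice in a domain without symmetry.

### New results

Put $\sigma_i=\frac{\Gamma}{2(\Gamma-1)}\big(\frac{\Gamma}{\Gamma-2}\big)^{i-1}-\frac12$, where the power is read as $1$ when $i=1$.

**Theorem 1.** *Let $N\ge3$, $\gamma<0$ and $\Gamma>1$. There is a compact set $\mathcal Q$ of bubbles, depending only on $N$ and $\gamma$, with the following property. Let $k=1$, or let $k\ge2$ and $\Gamma>2$. For every $\Omega$ and all small $\varepsilon>0$, problem (1) has a solution*
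$$u_\varepsilon=\sum_{i=1}^k(-1)^{i-1}\mu_i^{-m/2}Q_{i,\varepsilon}(x/\mu_i)+o(1)\ \text{ in }D^{1,2},\qquad Q_{i,\varepsilon}\in\mathcal Q,\quad \mu_i\asymp\varepsilon^{\sigma_i}.$$
*It has exactly $k$ nodal domains, and it is positive if $k=1$. Unless $\gamma=\gamma_j$ with $j$ even, $\mathcal Q$ can be taken to consist of the radial bubble alone.*

**Theorem 2.** *Let $N\ge5$ and $\gamma<0$. For every large odd $n$ there is a bubble with $n$ peaks whose linearization has kernel, in the whole of $D^{1,2}(\mathbb R^N)$, generated by dilations and rotations. Theorem 1 holds with $\mathcal Q$ equal to its $O(N)$-orbit.*

*Consequently, in every domain $\Omega$, the number of positive solutions of (1) tends to infinity as $\varepsilon\to0$. If $\Gamma>2$, so does the number of solutions with exactly $k$ nodal domains, for each $k$.*

The only case with $\gamma<0$ and $\Gamma=1$ is $N=3$, $\gamma=-3/4$, which is not resonant. Hence **both existence statements of [EGPV] hold in every domain for every $\gamma\ne0$**. The value $\gamma=0$ must be excluded: in a ball not centred at $0$, positive solutions are then radially decreasing about the centre.

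For even $j$ we allow nonradial bubbles. We do not decide whether the radial bubble can be used in that case.

### Method

At a resonance we do not know whether bubbles are isolated. We show that analyticity lets the perturbation itself isolate a compact set of bubbles. Smith theory, applied to the symmetries of the *limit* problem, then shows that this set has a nontrivial Conley index. The index survives in any domain.

Sections 2–4 prove this principle. Sections 5–7 produce sets to which it applies. Building towers in cylindrical variables goes back to [DDM].

## 2. Profiles and charts

From now on $\gamma<0$ and $\Gamma>1$. Write $u(x)=|x|^{-m/2}v(t,\theta)$, where $t=-\log|x|$ and $\theta=x/|x|$. We work on $\mathcal C=\mathbb R\times S^{N-1}$, giving the sphere measure $1$. Let $\langle\cdot,\cdot\rangle$ be the $L^2$ product, and set
$$L=-\Delta_{\mathcal C}+\Gamma^2,\qquad \|v\|^2=\langle Lv,v\rangle,\qquad J(v)=\tfrac12\|v\|^2-\tfrac1{p+1}\int|v|^{p+1}.$$
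"Even" and "odd" refer to $t\mapsto-t$.

The kernel of $G=L^{-1}$ is positive. Its spherical mean is $e^{-\Gamma|t-s|}/2\Gamma$, and it is asymptotic to this mean as $|t-s|\to\infty$. If $\omega$ is $1$ or a finite sum of functions $e^{-\Gamma|t-t_i|}$, then $e^{-\Gamma|t-s|}\omega(s)\le\omega(t)$. Hence
$$G[b\,\omega]\le(2\Gamma)^{-1}\|b\|_{L^1(\mathbb R)}\,\omega\qquad\text{for }b=b(t)\ge0.\tag{2}$$

Let $X$ be the space of continuous functions with norm $\sup e^{\Gamma|t|}|v|$. Let $X_+\subset X$ be the open set where $\inf e^{\Gamma|t|}v>0$. The map $v\mapsto Gv^p$ is real analytic from $X_+$ to $X$.

If $|q|\le b(t)$ with $b\in L^1\cap L^\infty$, then $\phi\mapsto G[q\phi]$ is compact on $X$ and on $C_b(\mathcal C)$, by (2) and elliptic estimates. For $v\in X_+$ put $\mathcal L_v=L-pv^{p-1}$. If $\phi$ is bounded and $\mathcal L_v\phi$ is bounded with compact support, then iterating the integral equation shows that $\phi\in X$.

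By moving planes [CW], every positive $H^1$ solution of $Lv=v^p$ is, after a translation, even with $\partial_tv<0$ for $t>0$. We call these even solutions *profiles*. They correspond to bubbles modulo dilation.

For even $v\in X_+$ with $Lv=O(e^{-p\Gamma|t|})$, define
$$A(v)=\frac1{2\Gamma}\int e^{-\Gamma t}Lv=\lim_{|t|\to\infty}e^{\Gamma|t|}v,\qquad B(v)=\int e^{-2t}v^2,\qquad P=BA^{-2/\Gamma}.$$

**Lemma 3.** *Profiles lie in $X_+$. On a set of profiles with bounded energy there are constants $T,C$ such that $A(v)\le C$ and*
$$C^{-1}A(v)\le e^{\Gamma|t|}v\le CA(v)\qquad\text{for }|t|\ge T.$$
*The odd part of $\ker\mathcal L_v$ is $\mathbb R\,\partial_tv$.*

*Proof.* Monotonicity gives $\int_{|t-s|<1}v^{p+1}\le C/|s|$. By small-energy regularity, $v\to0$ uniformly as $|t|\to\infty$. The maximum principle then gives $v^{p-1}\le Ce^{-2\eta|t|}$ for some $\eta>0$.

For $t\ge T$ large, $e^{-\Gamma t}$ is a subsolution of $L-v^{p-1}$, and $e^{-\Gamma t}-e^{-(\Gamma+\eta)t}$ is a supersolution. Harnack's inequality at $t=T$ and comparison give the bounds.

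Finally, $-\partial_tv$ is a positive Dirichlet eigenfunction of $\mathcal L_v$ on $\{t>0\}$. Its eigenvalue $0$ is therefore simple. ∎

Fix a nonzero even function $Z_*\in C_c^\infty(\mathbb R)$ with $Z_*\geq0$. Let $E\subset C_c^\infty(\mathcal C)$ be a finite-dimensional $O(N)$-invariant space of even functions orthogonal to $Z_*$. Let $Z_1,\dots,Z_d$ be an orthonormal basis of $E$, and $\Pi_E$ the orthogonal projection. For $\xi\in E$ put
$$Z_0^\xi=tZ_*,\qquad Z_a^\xi=Z_a-\xi_aZ_*\quad(a\ge1),\qquad \pi(v)=\frac{\Pi_Ev}{\langle v,Z_*\rangle}.$$

We call $E$ a *chart* for a compact $O(N)$-invariant set $\mathcal K\subset X$ of profiles if $\pi$ is injective on $\mathcal K$ and the following holds for all $v\in\mathcal K$, with $\xi=\pi(v)$:
$$\phi\in X,\quad \mathcal L_v\phi\in\operatorname{span}\{Z_a^\xi\},\quad \langle\phi,Z_a^\xi\rangle=0\ \ (0\le a\le d)\quad\Longrightarrow\quad\phi=0.\tag{3}$$

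Given a chart, the analytic implicit function theorem gives an invariant neighbourhood $O$ of $K=\pi(\mathcal K)$ and an analytic map $\xi\mapsto(v_\xi,c(\xi))\in X_+\times\mathbb R^{d+1}$ on $O$ such that
$$Lv_\xi=v_\xi^p+\sum_a c_a(\xi)Z_a^\xi,\qquad \langle v_\xi,Z_a^\xi\rangle=0,\tag{4}$$
and $v_{\pi(v)}=v$ for $v\in\mathcal K$. By local uniqueness, the map is equivariant, $v_\xi$ is even and $c_0=0$. We shrink $O$ so that (3) and $\langle\partial_tv_\xi,tZ_*\rangle\ne0$ hold throughout $O$.

We regard $A,B,P$ as analytic functions of $\xi$ and put $W(\xi)=J(v_\xi)$. By (4),
$$\|v_\xi\|^2=\int v_\xi^{p+1},\qquad \partial_aW=c_a(\xi)\langle v_\xi,Z_*\rangle.\tag{5}$$
Thus $W$ is analytic, and its critical points give profiles.

**Lemma 4.** *Every compact invariant set of profiles has a chart.*

*Proof.* Take increasing spaces $E_n$ such that $\mathbb RZ_*+\bigcup E_n$ is dense in the even part of $L^2$. Let $n$ be large. By Rellich's theorem, $\langle\mathcal L_v\phi',\phi'\rangle\ge\frac12\|\phi'\|^2$ for all $v\in\mathcal K$ and all even $\phi'\perp E_n+\mathbb RZ_*$.

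An even $\phi$ as in (3) has the form $sv+\phi'$ with such a $\phi'$. Therefore
$$0=\langle\mathcal L_v\phi,\phi'-sv\rangle=\langle\mathcal L_v\phi',\phi'\rangle+(p-1)s^2\|v\|^2,$$
and $\phi=0$. For an odd $\phi$ as in (3), testing with $\partial_tv$ gives $\mathcal L_v\phi=0$. Lemma 3 and the constraint then give $\phi=0$. So (3) holds for all $n\ge n_0$, for some $n_0$.

Suppose that $\pi_n(v_n)=\pi_n(w_n)$ with $v_n\ne w_n$ in $\mathcal K$, for infinitely many $n$. Subsequential limits of $v_n$ and $w_n$ are proportional profiles, hence equal. Since $\pi_{n_0}(v_n)=\pi_{n_0}(w_n)$, this contradicts local uniqueness in (4) for $E_{n_0}$. ∎

## 3. Essential sets of profiles

In a chart, define
$$\Sigma=\{\xi\in O:\ a_n\nabla W(\xi_n)\to\nabla P(\xi)\text{ for some }\xi_n\to\xi,\ a_n\to+\infty\}.$$
All points of $\Sigma$ are critical points of $W$. We use two facts about real-analytic functions.

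- **Łojasiewicz inequality.** Near a critical point $\xi_0$ we have $|W-W(\xi_0)|\le C|\nabla W|^{1+\eta}$ for some $\eta>0$.
- **Thom stratification** [KP, Lo]. Locally, a level set of $W$ is a finite union of subanalytic submanifolds $S$ with the following property. If $\xi_n\to\xi\in S$ and $\nabla W(\xi_n)\ne0$, then every limit of $\nabla W(\xi_n)/|\nabla W(\xi_n)|$ is normal to $S$ at $\xi$.

**Lemma 5.** *On the part of $\Sigma$ in a compact subset of $O$, both $W$ and $P$ take finitely many values.*

*Proof.* The claim is local. For $W$ it follows from the Łojasiewicz inequality. If $\xi\in\Sigma$ lies in a stratum $S$, then $\nabla P(\xi)$ is normal to $S$, so $\xi$ is a critical point of $P|_S$. The critical values of $P|_S$ form a bounded subanalytic null set in $\mathbb R$, which is finite. ∎

Let $\mathcal K$ be a nonempty compact invariant set of profiles on which $J=W_0$ and $P=P_0$ are constant. Call $\mathcal K$ *isolated* if, in some chart, $K$ has a compact invariant neighbourhood $\mathcal N\subset O$ with $\mathcal N\cap\Sigma\subset K$. Other profiles may still accumulate at $\mathcal K$.

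Let $\mathcal K$ be isolated. Fix $q>2$ and a compact interval $\mathcal I\subset(0,\infty)$. For $\beta\in\mathcal I$, $\lambda\in[0,1]$ and $\delta>0$, set
$$\Psi(\xi,\rho)=W(\xi)+\delta\big[\beta\rho^q-P_0\rho^2-(P(\xi)-P_0)(\lambda\rho^2+1-\lambda)\big].\tag{6}$$
The function $\beta\rho^q-P_0\rho^2$ has a unique positive critical point $\rho_\beta$, which is a nondegenerate minimum. Let $\mathcal J\subset(0,\infty)$ be a compact interval containing every $\rho_\beta$ in its interior.

**Lemma 6.** *For every $r>0$ there are $\kappa,\delta_0>0$ with the following property. Let $\delta<\delta_0$ and $\lambda\in[0,1]$. Let $z:\mathbb R\to\mathcal N\times\mathcal J$ and $\beta:\mathbb R\to\mathcal I$ be $C^1$ curves with*
$$|\dot z+\nabla\Psi(z)|\le\kappa\big(\delta+|\nabla\Psi(z)|\big),\qquad|\dot\beta|\le\delta^2.$$
*Then $D:=\operatorname{dist}(z,K\times\{\rho_\beta\})<r$ at all times.*

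*Proof.* For each $r'>0$ there is $c(r')>0$ such that $|\nabla\Psi|\ge c(r')\delta$ wherever $D\ge r'$, provided $\delta$ is small. Otherwise $\nabla\Psi/\delta\to0$ along a convergent sequence with $\delta\to0$ and $D\ge r'$. The $\xi$-component shows that the limit has $\xi\in\Sigma\cap\mathcal N\subset K$. The $\rho$-component then gives $\rho=\rho_\beta$, a contradiction.

Subtract a function of $\beta$ from $\Psi$ so that $\Psi=0$ on $K\times\{\rho_\beta\}$. Call a time *slow* if $|\nabla\Psi|\le4\kappa\delta$. At slow times $|\nabla W|\le C\delta$. Given $e>0$, the previous paragraph and the Łojasiewicz inequality show that
$$D\le e\quad\text{and}\quad|\Psi|\le e\delta\qquad\text{at slow times,}$$
once $\kappa$ and $\delta_0$ are small.

Take $\kappa\le\frac14$ and $\delta_0\ll\kappa^2$. At all other times,
$$\dot\Psi\le-\tfrac12|\nabla\Psi|^2+C\delta^3\le-\tfrac13|\nabla\Psi|^2,\qquad|\dot D|\le2|\nabla\Psi|.$$
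Since $\Psi$ is bounded, each maximal interval of non-slow times is bounded. Along such an interval $\Psi$ drops by at most $2e\delta$. If $D$ reached $r$ there, then $\Psi$ would drop by at least $c(r/2)\,r\delta/12$ while $D$ passed from $r/2$ to $r$. This is impossible for small $e$. ∎

We use the Conley index [Co] with Čech cohomology over $\mathbb Z_2$. It is invariant under continuation, additive over disjoint unions and multiplicative over products. If it is nonzero, the invariant set is nonempty.

Apply Lemma 6 with $\lambda=0$, constant $\beta$ and $\rho=\rho_\beta$. It shows that, for small $\delta$, the set $\mathcal N$ is an isolating neighbourhood for the negative gradient flow of $W-\delta P$. Moreover, its invariant set lies arbitrarily close to $K$ as $\delta\to0$.

Call $\mathcal K$ *essential* if it is isolated and this index is nonzero for all small $\delta$.

**Lemma 7.** *Let $H\subset O(N)$ be a product of a torus and a finite $2$-group, with fixed space $E^H$. Suppose $\mathcal K$ is isolated and the flow restricted to $E^H$ has nonzero index in $\mathcal N\cap E^H$ for all small $\delta$. Then $\mathcal K$ is essential.*

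*Proof.* Elements of $2$-power order are dense in a torus. Hence $E^H=E^{H'}$ for some finite $2$-group $H'\subset H$. Take an $H'$-invariant index pair [Fl]. Its fixed part is an index pair for the restricted flow.

Smith's theorem [Br, §III.7] says that if a finite-dimensional compact pair with an action of a finite $2$-group has zero $\mathbb Z_2$-cohomology, then so does its fixed part. The lemma follows. ∎

## 4. Essential sets give towers in every domain

After a dilation we may assume $\overline\Omega\subset B_1$. Then $\Omega\setminus\{0\}$ becomes a domain $\mathcal D\subset\{t>0\}$ that has compact boundary and contains a half-cylinder. Problem (1) becomes
$$Lv=f(v)+\varepsilon e^{-2t}v,\qquad v\in H_0^1(\mathcal D),\qquad f(v)=|v|^{p-1}v.\tag{7}$$
Let $J_\varepsilon$ be its energy. Let $G_{\mathcal D}$ be the Dirichlet Green operator, extended by zero, so that $0\le G_{\mathcal D}\le G$.

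Let $\psi$ be the bounded solution of $L\psi=0$ in $\mathcal D$ with $\psi=e^{\Gamma t}$ on $\partial\mathcal D$. By comparison and separation of variables, $\psi\asymp e^{-\Gamma t}$ and $e^{\Gamma t}\psi\to h_\Omega>0$ as $t\to\infty$.

Fix a chart, and let $k$ be as in Theorem 1. Take $\xi_1,\dots,\xi_k$ in a compact subset of $O$, and $t_i=\sigma_i\log(1/\varepsilon)+O(1)$. Put $t_0=-t_1$ and $\delta_i=e^{-\Gamma(t_i-t_{i-1})}$. The definition of $\sigma_i$ gives
$$\delta_i\asymp\varepsilon e^{-2t_i}\asymp\varepsilon^{1+2\sigma_i},\qquad\delta_{i+1}=o(\delta_i).$$
Write $V_i=v_{\xi_i}$, $A_i=A(\xi_i)$, $B_i=B(\xi_i)$, and
$$F_i=W(\xi_i)-\frac\varepsilon2B_ie^{-2t_i}+\begin{cases}\Gamma h_\Omega A_1^2\,\delta_1,&i=1,\\2\Gamma A_{i-1}A_i\,\delta_i,&i\ge2.\end{cases}$$

**Proposition 8.** *For small $\varepsilon$ there is a $C^2$ function $F$ of these parameters such that, uniformly,*
$$\nabla_{(\xi_i,t_i)}F=\nabla_{(\xi_i,t_i)}F_i+o\big(\delta_i+|\nabla W(\xi_i)|\big).\tag{8}$$
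*Each critical point of $F$ gives a solution $v=\sum_i(-1)^{i-1}V_i(\cdot-t_i)+o(1)$ of (7), with the error in $H^1$. It has exactly $k$ nodal domains, and it is positive if $k=1$.*

*Proof.* **Step 1: reduction.** Put $\omega=\sum e^{-\Gamma|t-t_i|}$, $\|v\|_\omega=\sup|v|/\omega$ and $Z_{ia}=(-1)^{i-1}Z_a^{\xi_i}(\cdot-t_i)$. We solve
$$v=G_{\mathcal D}g,\qquad g=f(v)+\varepsilon e^{-2t}v+\sum c_{ia}Z_{ia},\qquad\langle v,Z_{ia}\rangle=0\tag{9}$$
near
$$v^0=G_{\mathcal D}\sum(-1)^{i-1}LV_i(\cdot-t_i),\qquad c^0_{ia}=c_a(\xi_i).$$
We have $|v^0|\le C\omega$, and $(-1)^{i-1}v^0(\cdot+t_i)-V_i\to0$ locally uniformly. By (2), the pair $(v^0,c^0)$ solves (9) up to an error $o(1)$ in the weighted norm. Also by (2), the derivative of the system is uniformly Hölder continuous on bounded sets.

This derivative is Fredholm of index zero, and we claim that it is uniformly invertible at $(v^0,c^0)$. Take a bounded sequence $(\phi,c)$ whose images tend to zero. After translation by $t_i$, local limits solve the problem in (3), so they vanish together with their multipliers. By (2), the region where $|t-t_i|\ge T$ for all $i$ contributes at most $C(e^{-(p-1)\Gamma T}+\varepsilon)$ to $\|\phi\|_\omega$. Hence $(\phi,c)\to0$, which proves the claim.

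The contraction principle gives a locally unique solution of (9) with $\|v-v^0\|_\omega+|c-c^0|=o(1)$. It is $C^1$ in the parameters by the implicit function theorem. The $H^1$ expansion holds because $g-\sum(-1)^{i-1}LV_i(\cdot-t_i)\to0$ in $L^2$. Set $F=J_\varepsilon(v)$.

**Step 2: the influence of the other bubbles and of the boundary.** Let $I_i$ be the interval from $(t_{i-1}+t_i)/2$ to $(t_i+t_{i+1})/2$, with $t_{k+1}=\infty$. Put
$$w_i=(-1)^{i-1}G[1_{I_i}g](\cdot+t_i).$$
By (2), $w_i-V_i\to0$ in $X$. On $\partial\mathcal D$ we therefore have $Gg=(A_1+o(1))e^{\Gamma(t-t_1)}$. The maximum principle gives, in $\mathcal D$,
$$v=\sum_l(-1)^{l-1}w_l(\cdot-t_l)-(A_1+o(1))e^{-\Gamma t_1}\psi.$$

Fix $i$, translate $t_i$ to $0$, and drop the index $i$. Write $(-1)^{i-1}v=w+r$. Let $\tau=h_\Omega A_1$ if $i=1$, and $\tau=A_{i-1}$ otherwise. The last formula, together with $v=0$ outside $\mathcal D$, yields
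$$|r|\le C\min\big(\delta e^{\Gamma|t|},e^{-\Gamma|t|}\big)\ \text{ on }I,\qquad r=-\tau\delta e^{-\Gamma t}+o(\delta)\ \text{ locally uniformly.}\tag{10}$$

Put $\varepsilon'=\varepsilon e^{-2t_i}$ and $\phi=w-V$. Then
$$\mathcal L_V\phi=R+R'+\sum_a(c_a-c_a^0)Z_a^\xi,\qquad\langle\phi+r,Z_a^\xi\rangle=0,\tag{11}$$
where $|R'|\le CV^{p-2}\phi^2$ and
$$R=1_I\big[f(w+r)-w^p+\varepsilon'e^{-2t}(w+r)\big]-1_{I^c}w^p.$$

By (10), $V^{p-1}|r|=o(\delta^{1/2})$ on $I$. Off $I$ we have $w^p\le C\delta^{p/2}$. The $\varepsilon'$ term is $O(\delta+\delta^{3/2-1/\Gamma})$. Thus $\|R\|_\infty=o(\delta^{1/2})$. Also $\|R'\|_\infty=o(\|\phi\|_\infty)$, because $\phi/V\to0$ uniformly. The linear problem in (3) is invertible in $C_b$, so
$$\|\phi\|_\infty=o(\delta^{1/2}).$$

**Step 3: the gradient.** Let $T_0=-\partial_tV$ and $T_b=\partial v_\xi/\partial\xi_b$ for $b\ge1$. These lie in $X$. Let $\partial_0,\partial_b$ denote the derivatives in $t_i$ and in the components of $\xi_i$. Differentiating the constraints in (9) gives
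$$\partial_bF=-\sum_ac_a\langle v,\partial_bZ_{ia}\rangle=\sum_ac_a\langle Z_a^\xi,T_b\rangle+o(|c|),\qquad 0\le b\le d.\tag{12}$$
Only the multipliers of block $i$ occur here. The matrix $\langle Z_a^\xi,T_b\rangle$ is diagonal and invertible. So $F$ is $C^2$, and its critical points solve (7).

Differentiating (4) shows that $\mathcal L_VT_b$ has compact support and lies in $\operatorname{span}\{Z_a^\xi\}$ up to $O(|c^0|)$. By (10) and (11),
$$\langle\phi,\mathcal L_VT_b\rangle=\tau\delta\int e^{-\Gamma t}\mathcal L_VT_b+o(\delta+|c^0|).$$
Step 2 gives $\langle R',T_b\rangle=O(\|\phi\|_\infty^2)=o(\delta)$. By (10) and dominated convergence,
$$\langle R,T_b\rangle=-\tau\delta\int e^{-\Gamma t}pV^{p-1}T_b+\varepsilon'\int e^{-2t}VT_b+o(\delta).$$
Testing (11) with $T_b$ therefore gives
$$\sum_a(c_a-c_a^0)\langle Z_a^\xi,T_b\rangle=\tau\delta\int e^{-\Gamma t}LT_b-\varepsilon'\int e^{-2t}VT_b+o(\delta+|c^0|).$$
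For $b\ge1$ the two integrals equal $2\Gamma\partial_bA$ and $\frac12\partial_bB$. For $b=0$ they equal $-2\Gamma^2A$ and $-B$. Together with (5) and (12), this proves (8).

**Step 4: nodal domains.** By Sobolev's inequality, each nodal domain of a solution carries $L^{p+1}$ norm at least some fixed $c>0$. Since $|v|\le C\omega$, each nodal domain meets a slab $|t-t_i|\le T$, for a fixed large $T$. On that slab $v$ has the strict sign $(-1)^{i-1}$. So there are exactly $k$ nodal domains. For $k=1$, the strong maximum principle gives $v>0$. ∎

**Proposition 9.** *If $\mathcal K$ is essential, then the solutions in Theorem 1 exist with $\mathcal Q$ the corresponding set of bubbles.*

*Proof.* Use the variables $z_i=(\xi_i,\rho_i)$, where $\rho_i=\varepsilon^{-\sigma_i}A_i^{1/\Gamma}e^{-t_i}$. Put $d_i=\frac12\varepsilon^{1+2\sigma_i}$. Then
$$F_i=W(\xi_i)+d_i\big(b_i\rho_i^{q_i}-P(\xi_i)\rho_i^2\big).$$
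Here $q_1=2\Gamma$ and $b_1=2\Gamma h_\Omega$. For $i\ge2$, $q_i=\Gamma$ and $b_i=4\Gamma A_{i-1}^2\rho_{i-1}^{-\Gamma}$. All $q_i$ exceed $2$.

Let $F_i^*=W(\xi_i)-d_iP(\xi_i)+d_i(\rho_i^{q_i}-P_0\rho_i^2)$. Up to a constant, $\lambda F_i+(1-\lambda)F_i^*$ has the form (6), with $\delta=d_i$ and $\beta_i=\lambda b_i+1-\lambda$. Since $b_i$ depends only on $z_{i-1}$, we can choose intervals $\mathcal J_1,\dots,\mathcal J_k$ successively as required in Lemma 6.

On $\prod_i(\mathcal N\times\mathcal J_i)$ consider the flows
$$\dot z_i=-\nu_i\big[\lambda\nabla_{z_i}F+(1-\lambda)\nabla F_i^*(z_i)\big],\qquad\nu_i=d_k^{3(k-i)},\quad\lambda\in[0,1].$$
Take a complete orbit in this set, fix $i$, and rescale time by $\nu_i$. Then $|\dot\beta_i|\le Cd_k^3\le d_i^2$. By (8), Lemma 6 applies to $z_i$ for any given $r$, once $\varepsilon$ is small. So the product set is an isolating neighbourhood for every $\lambda$.

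At $\lambda=0$ the flow is a product, and its index is nonzero by the Künneth formula. At $\lambda=1$ the invariant set is therefore nonempty. Since $F$ decreases strictly along nonconstant orbits, this set contains a critical point of $F$. Lemma 6 also gives $\operatorname{dist}(\xi_i,K)\to0$. Now apply Proposition 8, with $\mu_i=e^{-t_i}$. ∎

## 5. The radial profile

Put $\kappa=2\Gamma/m$ and $y=\operatorname{sech}^2\kappa t$. The radial profile $V$ is given by $V^{p-1}=\frac{Nm}4\kappa^2y$. Direct differentiation gives
$$\mathcal L_V(y^{1/2}V)=-(N-1)\kappa^2y^{1/2}V,\qquad\mathcal L_V\big((y-2)V\big)=(N+2)\kappa^2y^2V.\tag{13}$$
By [DGG], the even kernel of $\mathcal L_V$ is zero unless $\gamma=\gamma_j$. In that case it consists of the functions $y^{1/2}VY$, where $Y$ is a spherical harmonic of degree $j$.

**Proposition 10.** *The set $\{V\}$ is essential if $\gamma$ is not resonant, or if $\gamma=\gamma_j$ with $j\ge3$ odd.*

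*Proof.* In the first case $E=\{0\}$ is a chart, and there is nothing more to prove.

In the second case $E=\{Z_*Y:\deg Y=j\}$ is a chart, and $c(\xi)=O(|\xi|^2)$. Along a suitably parametrized ray,
$$v_\xi=V+s\,y^{1/2}VY+s^2\phi_2+O(s^3),\qquad \int_{S^{N-1}} Y^2=1.$$
By (4), the spherical mean $\bar\phi_2$ of $\phi_2$ satisfies
$$\mathcal L_V\bar\phi_2=\tfrac{p(p-1)}2yV^p=\tfrac{N(N+2)}{2m}\kappa^2y^2V.$$
So $\bar\phi_2=\frac N{2m}(y-2)V$ by (13).

Integrating $\partial_t^2(V^2)=\kappa^2\big(m^2-m(m+1)y\big)V^2$ against $e^{-2t}$ gives
$$\int e^{-2t}yV^2=\frac m{m+1}\big(1-\Gamma^{-2}\big)B(V).$$
Hence, up to $O(s^3)$,
$$\frac{A}{A(V)}=1-\frac Nms^2,\qquad\frac B{B(V)}=1-\Big(\frac2{\Gamma^2}+\frac4m\Big)s^2,$$
$$\frac P{P(V)}=1-2\Big(1-\frac1\Gamma\Big)\Big(\frac2m-\frac1\Gamma\Big)s^2.$$
Since $\Gamma>\max(1,m/2)$, the function $P$ has a strict local maximum at $\xi=0$. By Lemma 5, $\{V\}$ is isolated.

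For $H=\{\pm I\}$ we have $E^H=\{0\}$, because $j$ is odd. The flow on a point has nonzero index, so Lemma 7 applies. ∎

## 6. Dimensions three and four

In this section $N\in\{3,4\}$. Here and in Section 7, $U(y)=\alpha(1+|y|^2)^{-m/2}$ with $\alpha=(Nm)^{m/4}$, so that $-\Delta U=U^p$.

**Lemma 11.** *For $C_0,P_1>0$, the profiles with $J\le C_0$ and $P\ge P_1$ form a compact subset of $X$.*

*Proof.* **Lower bound.** We have $\int v^p\le2\Gamma A$, and $G$ maps $L^1$ to $L^s$ for $1\le s<N/m$. Interpolating with the $L^{p+1}$ bound gives $\|v\|_{L^2}\le C_\eta A^{1-\eta}$ for every $\eta>0$. By Lemma 3,
$$P_1\le C_\eta A^{2-2\eta-2/\Gamma}.$$
Since $\Gamma>1$, this gives $A\ge c$. By Lemma 3 and monotonicity, $v\ge ce^{-\Gamma|t|}$.

**Upper bound.** We use moving spheres with a corrector, as in [CL, LZ]. Suppose that $\max v_n\to\infty$. The maximum is attained at a point $x_n$ with $|x_n|=1$. Let $u_n$ be the corresponding bubbles, and set $w(y)=\lambda^{m/2}u_n(x_n+\lambda y)$, where $\lambda\to0$ is chosen so that $w(0)=\alpha$.

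By the classification in [CGS], $w\to U$ in $C^2_{\rm loc}$. For a fixed small $r$, on $|y|\le r/\lambda$ we have
$$\mathcal Aw:=-\Delta w+\lambda^2h_nw=w^p,\qquad0\le h_n\le C,\qquad w\ge c\lambda^{m/2}.$$
Let $\beta=\frac94-m$. If $r$ is small, then $\mathcal A|y|^\beta\le-c|y|^{-m}$ for $\frac12\le|y|\le r/\lambda$. Moreover $\lambda^2|y|^\beta=o(\lambda^{m/2})$ there.

For $a\in[\frac12,2]$ let $w_a(y)=(a/|y|)^mw(a^2y/|y|^2)$. On $a\le|y|\le r/\lambda$ it satisfies $\mathcal Aw_a\le w_a^p+C\lambda^2|y|^{-m}$. So for a large constant $M$, the function
$$\chi_a=w-w_a-M\lambda^2(|y|^\beta-a^\beta)$$
satisfies $\mathcal A\chi_a>w^p-w_a^p$. It vanishes on $|y|=a$ and is positive on $|y|=r/\lambda$.

We claim that $\chi_{1/2}\ge0$. For $|y|\le2$ this follows from $C^1$ convergence. For $|y|\ge2$, the function $0.6\,\alpha|y|^{-m}+M\lambda^2|y|^\beta$ is a subsolution for $\mathcal A$. It lies below $w$ on both boundary spheres, and hence throughout. Since $w_{1/2}\le0.6\,\alpha|y|^{-m}$ there, the claim follows.

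Whenever $\chi_a\ge0$, we have $w\ge w_a$ and so $\mathcal A\chi_a>0$. By the strong maximum principle and Hopf's lemma, the set of such $a$ is open as well as closed. Thus $\chi_2\ge0$. In the limit, $U$ dominates its Kelvin transform of radius $2$ on $|y|\ge2$, which is false.

So $v\asymp e^{-\Gamma|t|}$ uniformly. Elliptic estimates and (2) give compactness in $X$. ∎

**Proposition 12.** *For $N=3,4$ and $\Gamma>1$ there is an essential set.*

*Proof.* **A cone.** We define a group $H$ and a cone $\mathcal P\subset H^1(\mathcal C)$.

- For $N=4$, let $H=SO(2)\times SO(2)$. Let $\mathcal P$ consist of the nonnegative $H$-invariant functions.
- For $N=3$, put $z=\theta_3$ and $H=SO(2)\times\{z\mapsto\pm z\}$. Let $\mathcal P$ consist of the nonnegative $H$-invariant functions that are nonincreasing in $|z|$.

Cones of monotone functions are a familiar tool in symmetry breaking; compare [DGG].

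For $N=3$ and smooth $H$-invariant $v$, put $\hat v=-\partial v/\partial s$, where $s=z^2$. On such functions $\Delta_{S^2}=4s(1-s)\partial_s^2+(2-6s)\partial_s$. Differentiating gives
$$\widehat{Lv}=(-\partial_t^2-\Delta_{S^6}+\Gamma^2+6)\,\hat v,\tag{14}$$
where $s$ is read as $x_1^2+x_2^2+x_3^2$ on $S^6$. By the maximum principle and approximation, $v\mapsto Gv^p$ preserves $\mathcal P$. For $N=4$ this is clear.

**Minimizers.** Let $S_{\mathcal P}=\inf\{\|v\|^2:v\in\mathcal P,\ \int v^{p+1}=1\}$. On each unit slab, the $H^1$ norm controls some $L^{q}$ norm with $q>p+1$ on $\mathcal P$. For $N=4$ this holds because all $H$-orbits are infinite [HV]. For $N=3$, monotonicity reduces it to the two-dimensional embedding on $|z|\le\frac12$.

Steiner symmetrization in $t$ preserves $\mathcal P$. For a symmetrized minimizing sequence, the slab at distance $T$ carries $\int v^{p+1}\le C/T$. Summing Sobolev's inequality over slabs shows that the tails are uniformly small. So a minimizer $v$ exists.

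The function $\tilde v=Gv^p$ lies in $\mathcal P$, so $\|\tilde v\|^2=\int v^p\tilde v\le S_{\mathcal P}^{-1/2}\|\tilde v\|$. Then
$$1=\langle L\tilde v,v\rangle\le\|\tilde v\|\,\|v\|\le1.$$
Thus $\tilde v$ is a multiple of $v$, and every minimizer is a multiple of a translated profile.

Let $\mathcal M$ be the set of minimizing profiles, and $W_0$ their energy. By Lemma 11, $P$ attains a maximum $P_0$ on $\mathcal M$. Let $\mathcal K$ be the set of *all* profiles with $J=W_0$ and $P=P_0$. It is compact by Lemma 11, has a chart by Lemma 4, and is isolated by Lemma 5. Put $K_0=\pi(\mathcal M\cap\mathcal K)$.

**Nearby functions stay in the cone.** We claim that $v_\xi\in\mathcal P$ for $\xi\in E^H$ near $K_0$. Only $N=3$ needs proof.

In the notation of Section 5, consider the direction $y^{1/2}V(\frac13-z^2)$ at the radial profile. It points into $\mathcal P$. By (13) it is an eigenfunction of $\mathcal L_V$ with eigenvalue $6-8\Gamma^2<0$. So every $v\in\mathcal M$ is nonradial. By (14) and the strong maximum principle, $\hat v>0$.

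By continuity, $\hat v_\xi>0$ on any given slab when $\xi$ is near $K_0$. Outside a large slab, the functions $Z_a^\xi$ vanish and $pv_\xi^{p-1}<\Gamma^2$. There (14) and the maximum principle give $\hat v_\xi\ge0$. This proves the claim.

**The index.** Let $\mathcal N_0\subset\mathcal N$ be a small compact neighbourhood of $K_0$ in $E^H$. By the claim and (5), $W\ge W_0$ on $\mathcal N_0$, with equality only if $v_\xi\in\mathcal M$. So at each point of $\partial\mathcal N_0$, either $W>W_0$ or $P<P_0$.

Put $\Psi=W-W_0-\delta(P-P_0)$. For small $\delta$ it follows that $\Psi\ge c\delta$ on $\partial\mathcal N_0$, while $\Psi=0$ on $K_0$.

The invariant set in $\mathcal N\cap E^H$ lies close to $K$, so it avoids $\partial\mathcal N_0$. By the Łojasiewicz inequality, $\Psi=o(\delta)$ at its critical points, and hence on all of it. Therefore $\mathcal N_0\cap\{\Psi\le c\delta/2\}$, with empty exit set, is an index pair for the part inside $\mathcal N_0$. This pair has $H^0\ne0$. By additivity and Lemma 7, $\mathcal K$ is essential. ∎

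## 7. Dimensions $N\ge5$: nondegenerate rings

The ansatz is that of [MW1]. We reprove existence because we need precise estimates. The use of circulant matrices follows [MW2]. Notation in this section is independent of the earlier ones, and $m\ge3$.

### 7.1 Setting

Let $h=|\gamma||y|^{-2}$, $G_h=(-\Delta+h)^{-1}$ and $G_0=(-\Delta)^{-1}$, so that $0\le G_h\le G_0$. Write $\langle y\rangle=(1+|y|^2)^{1/2}$.

For large odd $n$, and for $\Lambda$ in a compact subset of $(0,\infty)$, define $R$ and $\ell$ by
$$\ell=2\pi R/n,\qquad|\gamma|R^{-2}=\Lambda\ell^{-m}.$$
Thus $\ell\asymp n^{2/(m-2)}$ and $R\asymp\ell^{m/2}$. For $|i|<n/2$ put
$$y_i=R\big(\cos\tfrac{2\pi i}n,\sin\tfrac{2\pi i}n,0\big),\qquad U_i=U(\cdot-y_i),\qquad S=\sum_i U_i.$$
Then $|y_i-y_0|\asymp\ell|i|$.

Each $U_i$ is invariant under the Kelvin transform in the sphere $|y|^2=R^2+1$. We call such functions *even*. After a dilation this agrees with Section 2.

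Let $Z=y\cdot\nabla U+\frac m2U$. For $a\in\{0,2,\dots,N\}$ define the even functions
$$Z_{00}=(Z-R^{-1}\partial_1U)(\cdot-y_0),\qquad Z_{0a}=\partial_aU_0\quad(a\ge2).$$
The unit ball centred at $(\sqrt{R^2+2},0,\dots,0)$ is invariant under the inversion. Let $\eta_{0a}$ be the restriction of $U_0^{p-1}Z_{0a}$ to this ball, normalized so that $\int\eta_{0a}Z_{0b}=\delta_{ab}$. Define $Z_{ia}$ and $\eta_{ia}$ by rotation. With $\nu_0=0$ and $\nu_a=1$ for $a\ge2$, we have $|Z_{ia}|\le C\langle y-y_i\rangle^{-m-\nu_a}$.

Put $e_i=U_i-G_hU_i^p=G_h[hU_i]$. Then
$$0\le e_i\le U_i,\qquad e_i\le CR^{-2}\langle y-y_i\rangle^{2-m},\qquad\sum_i e_i\le C\ell^{-m}.\tag{15}$$
For the middle bound, use $e_i\le G_0[hU_i]$ when $|y-y_i|\le R/2$, and $e_i\le U_i$ otherwise.

Next, $S^{p-1}\le C\sum_i\langle y-y_i\rangle^{-7/2}$. For $m\ge4$ this follows from subadditivity. For $m=3$, use $\sum x_i^3\le(\sum x_i^{7/2})^{3/4}(\sum x_i^{3/2})^{1/4}$ with $x_i=\langle y-y_i\rangle^{-1}$. We also have
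$$|y-z|^{-m}U_i(z)\le CU_i(y)\big(|y-z|^{-m}+|z-y_i|^{-m}\big).$$
Let $\omega\in\{1,U_0,S\}$ and $1\le\rho\le\ell$, and let $\mathcal E_\rho$ be the complement of $\bigcup_i B_\rho(y_i)$. Integrating the last two bounds gives
$$G_0[S^{p-1}\omega]\le C\omega,\qquad G_0[1_{\mathcal E_\rho}S^{p-1}\omega]\le C\rho^{-3/2}\omega,\qquad\int_{|y-y_i|>\rho}S^{p-1}U_i\le C\rho^{-3/2}.\tag{16}$$

Call a sequence of potentials $q$ *admissible* if $q/S^{p-1}$ is uniformly bounded and inversion invariant, and $q(y_i+\cdot)\to pU^{p-1}$ locally uniformly, uniformly in $i$.

**Lemma 13.** *Let $q$ be admissible and $n$ large. For every bounded even $g$ and all numbers $x_{ia}$, the system*
$$\phi-G_h\Big[q\phi+\sum c_{ia}\eta_{ia}\Big]=g,\qquad\int\phi\,\eta_{ia}=x_{ia}$$
*has a unique solution with $\phi$ bounded and even. For $\omega\in\{1,U_0,S\}$,*
$$\sup\frac{|\phi|}\omega+\max_{i,a}\frac{|c_{ia}|}{\omega(y_i)}\le C\Big(\sup\frac{|g|}\omega+\max_{i,a}\frac{|x_{ia}|}{\omega(y_i)}\Big).$$

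*Proof.* The system is Fredholm of index zero, so it suffices to prove the estimate. Suppose that its left side is $1$ while its right side tends to $0$. Take any sequence of indices $i$. Rotate $y_i$ to $y_0$, translate it to the origin, and divide $\phi$ by $\omega(y_i)$.

We pass to the limit in the integral equation. The region $\mathcal E_\rho$ contributes $O(\rho^{-3/2})$ by (16). The balls $B_\rho(y_l)$ with $l\ne0,i$ contribute $o(1)$, since
$$\sum_{l\ne0,i}\omega(y_l)U_l(y_i)\le C\ell^{-m}\omega(y_i).$$
We run the argument first for $i=0$. Its conclusion shows that $B_\rho(y_0)$ also contributes $o(1)$ when $i\ne0$. On $B_\rho(y_i)$ we may replace $G_h$ by $G_0$, by (15).

The limit is thus a bounded solution of $\phi=G_0[pU^{p-1}\phi+\sum c_a\eta_a]$, where $\eta_a$ is the limit of $\eta_{0a}(y_0+\cdot)$. By iteration it is $O(U)$. It is even in the first coordinate and orthogonal to the $\eta_a$.

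The kernel of $-\Delta-pU^{p-1}$ is spanned by $Z,\partial_1U,\dots,\partial_NU$ [BE]. Testing with these functions gives $c_a=0$, and then $\phi=0$. Since the indices were arbitrary, (16) shows that the left side of the estimate tends to $0$. This is a contradiction. ∎

### 7.2 Existence

Let $S^*=S-\sum e_i=G_h\sum U_i^p$. Since $S-\max_iU_i\le C\ell^{-m}$, (15) gives
$$\Big|(S^*)^p-\sum U_i^p\Big|\le CS^{p-1}\min(S,\ell^{-m}).$$
Apply the contraction principle, using (16) and Lemma 13 with $\omega=S$. We obtain an even function $u=S^*+o(1)S$, continuous in $\Lambda$, with
$$u=G_h\Big[u_+^p+\sum c_{ia}\eta_{ia}\Big],\qquad\int(u-S^*)\eta_{ia}=0.$$
By uniqueness, $u$ is invariant under all orthogonal maps preserving the polygon. So $c_{i0}=c$ for all $i$, and $c_{ia}=0$ for $a\ge2$.

The difference quotient $(u_+^p-(S^*)^p)/(u-S^*)$ is admissible. Lemma 13 with $\omega=1$ therefore gives
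$$|u-S|+|c|\le C\ell^{-m}.\tag{17}$$

Put $\zeta=\sum_{l\ge1}l^{-m}$, $b=2\alpha\zeta$, $I_2=\int U^2$ and $I_p=\int U^p$. We have
$$u-U_0=\sum_{i\ne0}U_i-\sum_i e_i+G_h\Big[u_+^p-\sum_i U_i^p+c\sum_i\eta_{i0}\Big].$$
By (15)–(17), along subsequences $\ell^mc\to c_\infty$ and $\ell^m(u-U_0)(y_0+\cdot)\to w$ locally uniformly. The limit $w$ is bounded and satisfies
$$w=b-\Lambda G_0U+G_0[pU^{p-1}w+c_\infty\eta_0].\tag{18}$$

The family $U^{[s]}=e^{ms/2}U(e^s\cdot)$ has derivative $Z$ at $s=0$, and
$$\int(U^{[s]})^2=e^{-2s}I_2,\qquad\int(U^{[s]})^p=e^{-ms/2}I_p.\tag{19}$$
Testing (18) with $pU^{p-1}Z$ thus gives $c_\infty=\frac m2bI_p-\Lambda I_2$. By the intermediate value theorem, we can choose $\Lambda=\Lambda_n$ so that $c=0$. In the limit,
$$\Lambda I_2=\tfrac m2\,bI_p.\tag{20}$$
Now $u=G_hu_+^p$ is a bubble, and its energy is bounded below by a positive multiple of $n$.

### 7.3 The reduced Hessian

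Put $q=pu^{p-1}$, $q_i=pU_i^{p-1}$ and $B^i=B_{\ell/3}(y_i)$. By (17), $|q-q_i|\le C\ell^{-m}U_i^{p-2}$ on $B^i$. Treating $B^i$ and its complement separately, we get on all of $\mathbb R^N$
$$|q-q_i|\,|Z_{ia}|\le CS^{p-1}\min\big(\ell^{-m},\ell^{-\nu_a}U_i\big).\tag{21}$$

By Lemma 13 there are even functions $\phi_{ia}$ with
$$(-\Delta+h-q)\phi_{ia}=\sum_{l,b}M_{ia,lb}\,\eta_{lb},\qquad\int\phi_{ia}\eta_{lb}=\delta_{il}\delta_{ab}.$$
The matrix $M$ is symmetric and block circulant. Elements of the kernel of $-\Delta+h-q$ in $D^{1,2}$ are $O(u)$, by Section 2. By Lemma 13, the map $\phi\mapsto(\int\phi\,\eta_{ia})$ therefore identifies the even kernel with $\ker M$.

The difference $\phi_{0a}-Z_{0a}$ solves the system of Lemma 13 with
$$g=-G_h[(h-q+q_0)Z_{0a}],\qquad x_{0b}=0,\qquad x_{lb}=-\int Z_{0a}\eta_{lb}\quad(l\ne0).$$
We have $G_h[h|Z_{0a}|]\le C\min(\ell^{-m},\ell^{-\nu_a}U_0)$. This follows from (15), once we note for $a\ge2$ that $|Z_{0a}|\le C\ell^{-1}U_0$ off $B^0$ and $h|Z_{0a}|\le C\ell^{-1}\langle y-y_0\rangle^{-N-1}$ on $B^0$. Using (21), (16) and the weights $1$ and $U_0$, we obtain
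$$|\phi_{0a}-Z_{0a}|\le C\min\big(\ell^{-m},\ell^{-\nu_a}U_0\big),\qquad|M_{0a,lb}|\le C\min\big(\ell^{-m},\ell^{-\nu_a}U_0(y_l)\big).\tag{22}$$

By the reflection symmetries, only the entries with $a=b$ or $\{a,b\}=\{0,2\}$ can be nonzero. The former are even in $l$ and the latter are odd. Since $M$ is symmetric, we may assume $\nu_a\le\nu_b$. Put $\nu=\nu_a+\nu_b$ and
$$\mathsf m_l^{ab}=\frac{\ell^{m+\nu}M_{0a,lb}}{\alpha I_p}.$$

**Lemma 14.** *For $l\ne0$ we have $|\mathsf m_l^{ab}|\le C|l|^{-m}(|l|^{-\nu}+\ell^{-1/2})$. For fixed $l\ne0$ and $a\geq3$, as $n\to\infty$,*
$$\mathsf m_l^{00}\to-\frac{m^2}{4|l|^m},\qquad\mathsf m_l^{02}\to\frac{m^2\operatorname{sgn}l}{2|l|^{m+1}},\qquad\mathsf m_l^{22}\to\frac{m(m+1)}{|l|^{m+2}},\qquad\mathsf m_l^{aa}\to-\frac m{|l|^{m+2}}.$$
*Moreover, $\mathsf m_0^{00}\to(2m-\frac{m^2}2)\zeta$.*

*Proof.* Testing the equation for $\phi_{0a}$ with $Z_{lb}$ gives
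$$M_{0a,lb}+\sum_{l'\ne l,\ b'}M_{0a,l'b'}\int\eta_{l'b'}Z_{lb}=\int\phi_{0a}(h-q+q_l)Z_{lb}.\tag{23}$$

Let $l\ne0$ and $d=|y_l-y_0|\le2R$. We use (16), (21), (22) and $\int_{B^i}S^{p-1}\le C\ell^{m-2}$ to estimate each part of (23).

- The sum on the left is $O(\ell^{-m-\nu_b}d^{-m})$.
- The term containing $h$ is $O(\ell^{-\nu_a}R^{-2}d^{2-m-\nu_b})$. Here we use $h\le CR^{-2}$ for $|y|\geq R/2$, and $\int_{|y|<R/2}h\le CR^m$.
- On $B^l$, the term containing $q-q_l$ is $O(\ell^{-2-\nu_a}d^{-m})$.
- Off $B^0\cup B^l$, that term is $O(\ell^{-\nu-3/2}d^{-m})$, because $U_0U_l\le Cd^{-m}(U_0+U_l)$.
- On $B^0$, that term equals $-\int_{B^0}q_0Z_{0a}Z_{lb}+O(\ell^{-2}d^{-m-\nu_b})$.

All these errors are $O(\ell^{-\nu-1/2}d^{-m})$, except the $h$ term when $\nu=0$. That one is $O((l/n)^2d^{-m})$, which also suffices.

The main term $-\int_{B^0}q_0Z_{0a}Z_{lb}$ is $O(d^{-m-\nu})$. For $a\ge2$ this uses that $q_0Z_{0a}=\partial_aU_0^p$ has zero mean on $B^0$. For fixed $l$, up to $o(d^{-m-\nu})$, the main term equals
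$$\tfrac m2I_pZ_{lb}(y_0)\quad(a=0),\qquad I_p\,\partial_aZ_{lb}(y_0)\quad(a\ge2).$$
Now $(y_0-y_l)/\ell\to(0,-l,0,\dots,0)$, while $U\sim\alpha|y|^{-m}$ and $Z\sim-\frac m2\alpha|y|^{-m}$ at infinity. This gives the four limits.

For $l=0$ and $a=b=0$, equation (23) and the same bounds give
$$\ell^mM_{00,00}\to\Lambda\int Z^2-p(p-1)\int U^{p-2}Z^2w.$$
Let $Z'=\partial_s^2U^{[s]}|_{s=0}$. Test (18) with $-\Delta Z'=pU^{p-1}Z'+p(p-1)U^{p-2}Z^2$. By (19),
$$p(p-1)\int U^{p-2}Z^2w=\tfrac{m^2}2\alpha\zeta I_p-\Lambda\int UZ',\qquad\int(Z^2+UZ')=2I_2.$$
By (20), the limit of $\ell^mM_{00,00}$ is $2\Lambda I_2-\frac{m^2}2\alpha\zeta I_p=(2m-\frac{m^2}2)\alpha\zeta I_p$. ∎

### 7.4 Nondegeneracy

For $\vartheta\in\frac{2\pi}n\mathbb Z\cap(-\pi,\pi)$ put $\hat{\mathsf m}^{ab}(\vartheta)=\sum_l\mathsf m_l^{ab}e^{\sqrt{-1}\,l\vartheta}$. Then $M$ splits into scalar blocks, one for each $a\ge3$ and each $\vartheta$, and Hermitian $2\times2$ blocks with indices $\{0,2\}$.

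Rotations that move the polygon give nonzero even kernel elements. The rotation in the plane of the polygon gives $\hat{\mathsf m}^{22}(0)=0$. The rotations in the planes $(1,a)$ and $(2,a)$ give $\hat{\mathsf m}^{aa}(\pm2\pi/n)=0$ for $a\geq3$. These identities determine the diagonal entries that Lemma 14 omits. We show that there is no other kernel for large $n$.

By Lemma 14,
$$\sum_{|l|>l_0}|l|^\nu|\mathsf m_l^{ab}|\le C\big(l_0^{1-m}+\ell^{-1/2}\log n\big).$$
We also have $|\cos l\vartheta-\cos l\vartheta'|\le l^2|\cos\vartheta-\cos\vartheta'|$ and $|\sin l\vartheta|\le|l\sin\vartheta|$. So we may pass to the limit termwise in the quotients below. Define the continuous functions
$$s_0=\sum_{l\ge1}\frac{1+\cos l\vartheta}{l^m},\qquad s_1=\sum_{l\ge1}\frac{\sin l\vartheta}{l^{m+1}\sin\vartheta},\qquad s_2=\sum_{l\ge1}\frac{1-\cos l\vartheta}{l^{m+2}(1-\cos\vartheta)}.$$
Uniformly in $\vartheta$, wherever the denominators are nonzero,
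$$\hat{\mathsf m}^{00}=2m\zeta-\tfrac{m^2}2s_0+o(1),\qquad\frac{\hat{\mathsf m}^{02}}{\sqrt{-1}\sin\vartheta}=m^2s_1+o(1),$$
$$\frac{\hat{\mathsf m}^{22}}{1-\cos\vartheta}=-2m(m+1)s_2+o(1),\qquad\frac{\hat{\mathsf m}^{aa}}{\cos\vartheta-\cos\frac{2\pi}n}=-2ms_2+o(1).$$

Since $s_2\ge1$, the scalar blocks vanish only at $\vartheta=\pm2\pi/n$. At $\vartheta=0$ the $2\times2$ block has rank one, because $\hat{\mathsf m}^{00}(0)\to m(2-m)\zeta\ne0$.

For $\vartheta\ne0$, the determinant of the $2\times2$ block, divided by $m^2(1-\cos\vartheta)$, equals $\Theta+o(1)$, where
$$\Theta=(m+1)(ms_0-4\zeta)s_2-m^2xs_1^2,\qquad x=1+\cos\vartheta\in[0,2].$$
It remains to prove that $\Theta<0$ on $[-\pi,\pi]$.

This is clear where $ms_0<4\zeta$, so assume $ms_0\ge4\zeta$. Put $e=\zeta-1$. Then $s_0\le x+2e$, $s_2\le1+e$ and $(m-2)e<2$. Hence
$$0\le ms_0-4\zeta\le mx-\big(4-2(m-2)e\big)\le x(m-2)(1+e).\tag{24}$$
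In particular $x>0$, and it suffices to show that
$$(m+1)(m-2)(1+e)^2<m^2s_1^2.\tag{25}$$

- **Case $m\ge4$.** We have $s_1\ge1-e$ and $\big(\frac{1-e}{1+e}\big)^2\ge1-4e$. So (25) follows from $4e<(m+2)/m^2$. This holds for $m=4$, where $4e<0.33$. When $m$ increases by one, $e$ is at least halved, while $(m+2)/m^2$ decreases by a factor less than two. So it holds for all $m\ge4$.
- **Case $m=3$.** Here $e<0.203$, and (24) gives $x>1$. So the $l=2$ term of $s_1$ is positive, and $s_1\ge1-(e-\frac18)>0.92$. The left side of (25) is below $5.8$ and the right side is above $7.6$.

Thus, for large odd $n$, the even kernel is generated by rotations. By Lemma 3, the odd kernel is generated by the dilation.

## 8. Proofs of the theorems

**Proof of Theorem 2.** Section 7 gives the nondegenerate bubble. Let $\mathcal K$ be the $O(N)$-orbit of its profile, and take a chart by Lemma 4. Both $J$ and $P$ are constant on $\mathcal K$.

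Differentiating (4) and (5) shows that, at points of $K$, the kernel of $D^2W$ injects into the even kernel of the linearized operator. Hence $K$ is a nondegenerate critical manifold of $W$. In particular $\mathcal K$ is isolated.

The Conley index of $K$ for the negative gradient flow of $W$ is the Thom space of the negative bundle. Its $\mathbb Z_2$-cohomology is a shift of $H^*(K;\mathbb Z_2)$, which is nonzero. By continuation, the same holds for $W-\delta P$ with $\delta$ small. So $\mathcal K$ is essential, and Proposition 9 applies.

The energy of the resulting solution tends to $k$ times the energy of the bubble. These energies are unbounded in $n$. So any prescribed number of distinct solutions exist simultaneously once $\varepsilon$ is small. ∎

**Proof of Theorem 1.** By Proposition 9 it suffices to find an essential set. Proposition 12 provides one for $N=3,4$, and the proof of Theorem 2 provides one for $N\ge5$. Proposition 10 gives the statement about the radial bubble. ∎
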